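\documentclass{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\D{\mathcal D}
\def\Oscr{\mathcal O}
\def\Tscr{\mathcal T}
\def\Wscr{\mathcal W}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\quot{/\!\!/}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\RInd}{RInd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Lie}{Lie}
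\def\uRHom{\operatorname{R\mathcal{H}\mathit{om}}}

\title[A short proof of the \v{S}penko--Van den Bergh decomposition]{A short proof of the \v{S}penko--Van den Bergh decomposition of GIT quotient stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a reductive group $G$ act on a smooth variety $X$ with a good quotient. \v{S}penko and Van den Bergh decomposed the derived category of $X/G$ semi-orthogonally into derived categories of sheaves of algebras on $X\quot G$ which locally have finite global dimension. We give a short proof of their theorem in its full generality.

The main observation is that the structure sheaf of an attractor in a smooth affine $G$-variety is an equivariant direct summand of a Koszul complex, even when that complex is not a resolution. This makes \'etale slices unnecessary. Weights are ordered by their Euclidean distance to a single zonotope, and finiteness of global dimension is deduced from the decomposition itself.
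\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}
We work over an algebraically closed field $k$ of characteristic zero. Reductive groups need not be connected. For a noetherian stack, or a sheaf of noetherian algebras, $\D(-)$ denotes the bounded derived category of (right) modules with coherent cohomology.

Suppose that a reductive group $G$ acts on a variety $X$ and that $\pi:X\to Y=X\quot G$ is a \emph{good quotient}, that is, an invariant affine morphism with $\Oscr_Y=(\pi_*\Oscr_X)^G$. Sending an open $Y'\subset Y$ to $\D(\pi^{-1}(Y')/G)$ defines a presheaf of triangulated categories $\widetilde\D_{X/G}$ on $Y$. A coherent $\Oscr_Y$-algebra $\Lambda$ gives another one, $\widetilde\D_\Lambda:Y'\mapsto\D(\Lambda|Y')$.

\begin{definition}
Triangulated subpresheaves $(\widetilde\D_{-n})_{n\ge0}$ form a \emph{semi-orthogonal decomposition} $\widetilde\D_{X/G}=\la\dots,\widetilde\D_{-1},\widetilde\D_0\ra$ if the following holds for every open $Y'\subset Y$.
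\begin{enumerate}
\item $\Hom(\widetilde\D_{-m}(Y'),\widetilde\D_{-n}(Y'))=0$ whenever $m<n$.
\item Every object of $\widetilde\D_{X/G}(Y')$ is obtained from objects of the $\widetilde\D_{-n}(Y')$ by finitely many cones.
\end{enumerate}
\end{definition}

For a one-parameter subgroup $\lambda$ of $G$ let $G^\lambda$ be its centralizer and $X^\lambda$ its fixed locus. Our aim is a new proof of the following result.

\begin{theorem}[{\cite[Theorem 1.1.2]{SOD}}]\label{main}
Assume that $X$ is a smooth variety with an action of a reductive group $G$ and a good quotient $\pi:X\to X\quot G$. Then there is a semi-orthogonal decomposition
\[
\widetilde\D_{X/G}=\la\dots,\widetilde\D_{-2},\widetilde\D_{-1},\widetilde\D_0\ra,
\qquad \widetilde\D_{-n}\cong\widetilde\D_{\Lambda_n},
\]
in which
\begin{equation}\label{eq:Lambda}
\Lambda_n=(\End(U_n)\otimes_k\pi_*\Oscr_{X^{\lambda_n}})^{G^{\lambda_n}}
\end{equation}
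for one-parameter subgroups $\lambda_n$ of $G$ and finite dimensional $G^{\lambda_n}$-representations $U_n$. Over every affine open of $X\quot G$ the algebra $\Lambda_n$ has finite global dimension.
\end{theorem}

The statement in \cite{SOD} allows an open subgroup $H^{\lambda_n}$ of $G^{\lambda_n}$ in \eqref{eq:Lambda}; we take the whole centralizer. As there, some components may be zero. The theorem applies to GIT quotient stacks $X^{ss}/G$, whose derived categories are themselves components of the decompositions in \cite{BFK,DS,HL}.

\subsection{The components}\label{sec:components}
We now say what $\lambda_n$ and $U_n$ are. Fix a maximal torus and a Borel subgroup $T\subset B$ of the identity component $G_e$, the roots of $B$ being negative. Write $X(T)^+\subset X(T)$ for the dominant weights, $\bar\rho$ for the half sum of the positive roots, and $\Wscr$ for the Weyl group of $G_e$. The group
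\[
\Gamma=(N_G(T)\cap N_G(B))/T\cong G/G_e
\]
acts on $X(T)$, preserving $X(T)^+$ and $\bar\rho$. Choose a rational inner product $\la-,-\ra$ on $X(T)_\RR$ which is invariant under the finite group $N_G(T)/T$. It identifies $X(T)_\QQ$ with the rational one-parameter subgroups of $T$. For $\lambda\in X(T)_\QQ$, notations such as $G^\lambda$ and $X^\lambda$ refer to any positive multiple of $\lambda$ which is an actual one-parameter subgroup.

Cover $Y$ by finitely many affine opens $Y_a$. Choose a finite dimensional $G$-representation $W$ with equivariant algebra surjections $\Sym W\to k[\pi^{-1}(Y_a)]$ for all $a$, for instance the direct sum of $G$-stable generating subspaces of these rings. Let $\beta_1,\dots,\beta_d$ be the weights of $W$, listed with multiplicity, and put
\[
\bar\Sigma=\Bigl\{\sum_i a_i\beta_i\Bigm| -1\le a_i\le0\Bigr\}\subset X(T)_\RR .
\]
This polytope is stable under $N_G(T)$. Let $p(x)$ be the point of $\bar\Sigma$ nearest to $x$, and for $\mu\in X(T)$ set
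\[
\lambda(\mu)=p(\mu+\bar\rho)-(\mu+\bar\rho).
\]
Thus $|\lambda(\mu)|$ is the distance from $\mu+\bar\rho$ to $\bar\Sigma$, and $\lambda(\gamma\mu)=\gamma\lambda(\mu)$ for $\gamma\in\Gamma$. Only finitely many weights lie within a given distance of $\bar\Sigma$. So we can list representatives $\lambda_0,\lambda_1,\dots$ of the $\Gamma$-orbits in $\{\lambda(\chi)\mid\chi\in X(T)^+\}$ in such a way that
\[
|\lambda_0|\le|\lambda_1|\le|\lambda_2|\le\cdots,
\]
breaking ties arbitrarily. The $\lambda_n$ are rational and antidominant (Lemma \ref{lem:distance}). We will prove Theorem \ref{main} with
\[
F_n=\{\chi\in X(T)^+\mid\lambda(\chi)=\lambda_n\},\qquad
U_n=\bigoplus_{\chi\in F_n}\Ind_{B\cap G^{\lambda_n}}^{G^{\lambda_n}}\chi .
\]
(For finite $G$ the list stops at $\lambda_0$, and the other components are taken to be zero.)

\begin{remark}
We are free to enlarge $W$. If it contains the adjoint representation then $\bar\rho\in\bar\Sigma$, so $\lambda_0=0$ and $F_0=X(T)^+\cap(-\bar\rho+\bar\Sigma)$ contains $0$. Then $\Lambda_0$ is an algebra of covariants of the kind used in \cite{NCR} as a non-commutative resolution of $X\quot G$. Our components are in general not the ones chosen in \cite{SOD}. We do not treat the supplementary results of that paper on representations, such as the crepant refinements.
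\end{remark}

\subsection{Comparison with earlier proofs}
The proof in \cite{SOD} has three substantial ingredients. We replace each of them by a short argument.
\begin{enumerate}
\item In a representation, an attractor is resolved by a Koszul complex. The consequences of this are carried over to general $X$ in \cite[\S4]{SOD} by means of ``reduction settings'' and the Luna slice theorem. Proposition \ref{prop:koszul} lets us use the Koszul complex on $X$ itself.
\item In \cite[\S5]{SOD} weights are sorted by the faces of the dilates of $\bar\Sigma$. One then has to order the faces and choose one-parameter subgroups compatibly with $G/G_e$. Here $\lambda(\chi)$ is given by a formula, and Lemma \ref{lem:distance} is all the combinatorics we need.
\item Finite global dimension is obtained in \cite{SOD} from the main results of \cite{NCR}, which need their own induction and slice argument. We first prove the decomposition with $\Perf(\Lambda_n)$ in place of $\D(\Lambda_n)$. It then follows that every coherent $\Lambda_n$-module is perfect.
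\end{enumerate}
Recently Bu, P\u{a}durariu and Toda \cite{BPT} constructed finer decompositions for a large class of quasi-smooth stacks, also beginning with the linear case. Their stacks are assumed to be quasi-symmetric, a hypothesis which is absent from Theorem \ref{main}.

No result of \cite{BPT,NCR,SOD} is used below. Besides standard homological and commutative algebra, we rely only on classical facts about reductive groups, chiefly Bott's theorem.

\section{Acknowledgement of sources}
The zonotope, the generators induced from attractors, the combination of Koszul complexes with Bott's theorem, and the computation of morphisms by comparing weights all come from \v{S}penko and Van den Bergh \cite{NCR,SOD}. So does the method of gluing over $X\quot G$ with adjoint functors. Indexing the components by rational one-parameter subgroups and ordering them by a norm is done in \cite{BPT} in the quasi-symmetric case. Selecting a one-parameter subgroup by a nearest point goes back to the theory of instability \cite{Kempf,Kirwan}. The proof of Proposition \ref{prop:koszul} is an elementary equivariant instance of a principle known from work on the formality of derived intersections \cite{ACH,Grivaux}: a retraction of a neighbourhood can be used to split a derived restriction.

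\section{Preliminaries}
\subsection{Equivariant modules}\label{sec:modules}
We write $\thick(-)$ for the smallest triangulated subcategory which contains the given objects and is closed under direct summands.

Assume that $X=\Spec R$ is smooth and affine. Then $\D(X/G)$ is the bounded derived category of finitely generated equivariant $R$-modules. Since taking $G$-invariants is exact, such a module is a projective object as soon as it is projective over $R$. This applies to $V\otimes R$ for a finite dimensional representation $V$, and
\[
\Hom_{X/G}(V\otimes R,M)=(V^*\otimes M)^G
\]
is a finite $R^G$-module when $M$ is finitely generated. Every such $M$ has a resolution by modules $V\otimes R$, and by smoothness its high syzygies are projective. Hence
\begin{equation}\label{eq:generate}
\D(X/G)=\thick(V\otimes\Oscr_X\mid V\text{ irreducible}).
\end{equation}

\subsection{Attractors and parabolic subgroups}\label{sec:attractors}
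Let $\lambda\in X(T)_\QQ$ be antidominant. A vector of $T$-weight $\mu$ is said to have \emph{$\lambda$-weight} $\la\lambda,\mu\ra$. For a $T$-module $M$ we write $M_c$ and $M_{>c}$ for the parts of $\lambda$-weight $c$ and $>c$. Put
\[
L=G^\lambda,\qquad P=\{g\in G\mid\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}\text{ exists}\}.
\]
Then $L$ is reductive and $B\subset P=L\ltimes P_u$, where $P_u$ is connected unipotent with Lie algebra $\mathfrak u=(\Lie G)_{>0}$. If $M$ is a $P$-module then $M_{>c}$ is a submodule.

The \emph{attractor} $X^{\lambda,+}\subset X$ is the $P$-stable closed subscheme whose ideal is generated by $(\pi_*\Oscr_X)_{>0}$. The ideal of $X^\lambda$ is generated by all sections of nonzero $\lambda$-weight. Therefore $\pi_*\Oscr_{X^{\lambda,+}}$ has $\lambda$-weights $\le0$, and
\begin{equation}\label{eq:zero}
(\pi_*\Oscr_{X^{\lambda,+}})_0=\pi_*\Oscr_{X^\lambda}
\end{equation}
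is a subalgebra on which $P_u$ acts trivially.

\begin{lemma}\label{lem:cohomology}
If a rational $P$-module $M$ has $\lambda$-weights $\le0$, then $H^0(P,M)=(M_0)^L$ and $H^i(P,M)=0$ for $i>0$.
\end{lemma}
\begin{proof}
The cohomology is computed by the complex $(\wedge^\bullet\mathfrak u^*\otimes M)^L$ \cite{Hochschild}. An $L$-invariant vector has $\lambda$-weight zero, whereas $\wedge^i\mathfrak u^*\otimes M$ has negative $\lambda$-weights for $i>0$.
\end{proof}

\subsection{Induction}\label{sec:induction}
For $\chi\in X(T)^+$ put $V(\chi)=\Ind_B^G\chi$, and let $V_e(\chi)=\Ind_B^{G_e}\chi$ be the irreducible $G_e$-module of highest weight $\chi$. Decomposing functions on $G$ according to its components gives an isomorphism of $G_e$-modules
\begin{equation}\label{eq:components}
V(\chi)=\bigoplus_{\gamma\in\Gamma}V_e(\gamma\chi).
\end{equation}
We have $V(\gamma\chi)\cong V(\chi)$, and every irreducible $G$-module is a summand of some $V(\chi)$. As $\Ind_{G_e}^G$ is exact, Bott's theorem \cite[II.5.5]{Jantzen} says that for $\mu\in X(T)$
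\begin{equation}\label{eq:bott}
\RInd_B^G\mu=
\begin{cases}
V(\nu)[-\ell(w)]&\text{if $\nu+\bar\rho=w(\mu+\bar\rho)$ with $\nu\in X(T)^+$, $w\in\Wscr$,}\\
0&\text{if there are no such $\nu$, $w$.}
\end{cases}
\end{equation}
In the same way, for dominant $\chi$ the complex $\RInd_B^P\chi$ is the $L$-module $\Ind_{B\cap L}^L\chi$, with $P_u$ acting trivially.

\begin{lemma}\label{lem:lowest}
Let $\chi\in X(T)^+$ and $c=\la\lambda,\chi\ra$. Then $V_e(\chi)$ has $\lambda$-weights $\ge c$, and restricting functions from $G$ to $P$ gives an isomorphism
\[
\bigoplus_{\gamma\in\Gamma,\ \gamma\lambda=\lambda}V_e(\gamma\chi)_c\longrightarrow\Ind_B^P\chi .
\]
\end{lemma}
\begin{proof}
The module $V_e(\chi)$ is generated from its highest weight vector by the negative root vectors. Those in $\Lie L$ preserve the $\lambda$-weight and the others raise it. This proves the first claim, and shows that $V_e(\chi)_c$ is the irreducible $L_e$-module of highest weight $\chi$. The highest weight vector does not vanish at $1\in G_e$, so $V_e(\chi)_c\to\Ind_B^{P_e}\chi$ is an isomorphism.

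If $\gamma\lambda=\lambda$ then $\gamma$ is represented by an element of $L$. Conversely, every component of $P$ contains an element of $L$ which normalizes $T$ and $B\cap L$, hence also $B=(B\cap L)P_u$. Since $P\cap G_e$ is connected, the components of $P$ correspond to the $\gamma$ fixing $\lambda$. Now translate the isomorphism just found by representatives of these $\gamma$.
\end{proof}

For $H=B$ or $P$ we also write $\RInd_H^G:\D(X/H)\to\D(X/G)$ for the derived direct image along the proper map $X/H\to X/G$. It is right adjoint to restriction, it commutes with passing to opens of $Y$, and it takes $E\otimes\Oscr_X$ to $(\RInd_H^GE)\otimes\Oscr_X$ for a finite dimensional $H$-module $E$.

\section{Koszul complexes and attractors}
Let $\lambda\in X(T)_\QQ$ be antidominant. By a \emph{$\lambda$-positive sum} we mean a weight $\beta_{i_1}+\dots+\beta_{i_q}$ with $q\ge1$, $i_1<\dots<i_q$ and $\la\lambda,\beta_{i_j}\ra>0$ for all $j$. The following is our main tool.

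\begin{proposition}\label{prop:koszul}
Let $X=\Spec R$ be a smooth affine $G$-variety with an equivariant algebra surjection $S=\Sym W\to R$, and let $I\subset R$ be the ideal of $X^{\lambda,+}$. Then in $\D(X/B)$ we have
\[
I\in\thick(\sigma\otimes R\mid\sigma\text{ is a $\lambda$-positive sum}).
\]
\end{proposition}
\begin{proof}
For a $G$-equivariant $S$-algebra $A$ let $K(A)=\wedge^\bullet W_{>0}\otimes A$ be the Koszul complex of $W_{>0}\to A$. It is $B$-equivariant. Since $S_{>0}\subset W_{>0}S$ we have $H^0K(R)=R/I$. We claim:
\begin{equation}\label{eq:claim}
\text{in $\D(X/B)$ the inclusion $R\to K(R)$ factors through $R\to R/I$.}
\end{equation}
Granting this, the composition $R/I\to K(R)\to R/I$ fixes $1$, so it is the identity. Hence $I[1]=\cone(R\to R/I)$ is a direct summand of $\cone(R\to K(R))=K(R)/R$. The terms of the latter complex are the $\wedge^qW_{>0}\otimes R$ with $q\ge1$, and $\wedge^qW_{>0}$ has a $B$-stable filtration whose quotients are $\lambda$-positive sums. So the proposition follows from \eqref{eq:claim}.

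To prove \eqref{eq:claim} we pass to the normal bundle of $X$ in $\Spec S$. Put
\[
J=\ker(S\to R),\qquad A=\Sym_R(J/J^2),\qquad N=\Spec A .
\]
Let $r:N\to X$ be the projection, $i:X\to N$ the zero section, and $\mathfrak a\subset A$ the ideal of $i(X)$. As $X$ is smooth, the conormal sequence
\[
0\to J/J^2\to W\otimes R\to\Omega_R\to0
\]
is exact, and by \S\ref{sec:modules} there is a $G$-equivariant $R$-linear retraction $\theta:W\otimes R\to J/J^2$. Make $A$ into an equivariant $S$-algebra by
\[
\varphi:S\to A,\qquad \varphi(w)=\bar w+\theta(w\otimes1)\quad(w\in W),
\]
where the bar denotes the image in $R$. Then $\varphi(s)\equiv\bar s+\theta(ds)$ modulo $\mathfrak a^2$ for all $s\in S$. So $\varphi$ induces the identity maps $S/J\to A/\mathfrak a$ and $J/J^2\to\mathfrak a/\mathfrak a^2$. Smoothness gives $J^m/J^{m+1}=\Sym^m_R(J/J^2)$, and therefore
\[
\varphi:S/J^m\xrightarrow{\ \sim\ }A/\mathfrak a^m\qquad\text{for all }m .
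\]
This has two consequences at each point of $i(X)$.
\begin{enumerate}
\item[(a)] $H^jK(A)$ vanishes there for $j\ne0$. Indeed $\varphi$ induces an isomorphism of completed local rings, so it is flat at that point, and $K(S)$ has cohomology only in degree zero.
\item[(b)] The image of $IA$ in $H^0K(A)=A/\varphi(W_{>0})A$ vanishes there. Indeed the equivariant surjection $S\to A/\mathfrak a^m$ shows that $R_{>0}\subset\varphi(S_{>0})+\mathfrak a^m$. Thus $IA\subset\varphi(W_{>0})A+\mathfrak a^m$ for all $m$, and Krull's intersection theorem applies.
\end{enumerate}
Remove from $N$ the supports of the finitely many coherent $B$-equivariant modules in (a) and (b). What remains is a $B$-stable open $N'\supset i(X)$. On $N'$ the complex $K(A)$ is quasi-isomorphic to $H^0K(A)$ by (a). Hence by (b) the map $\Oscr_{N'}\to K(A)|N'$ factors in $\D(N'/B)$ as
\[
\Oscr_{N'}\to r^*(R/I)|N'\to K(A)|N' .
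\]
Apply $Li^*$. Since $r$ is flat and $ri=\mathrm{id}$, the middle term becomes $R/I$. Since $K(A)$ consists of free modules, the last term becomes $K(R)$. This proves \eqref{eq:claim}.
\end{proof}

\section{Ordering $X(T)^+$}
The notation is that of \S\ref{sec:components}.

\begin{lemma}\label{lem:distance}
Let $\chi\in X(T)^+$ and $\lambda=\lambda(\chi)$.
\begin{enumerate}
\item\label{d1} $\lambda$ is rational and antidominant.
\item\label{d2} If $\mu\in X(T)$ and $|\lambda(\mu)|\le|\lambda|$, then $\la\lambda,\mu\ra\ge\la\lambda,\chi\ra$. Equality holds precisely when $\lambda(\mu)=\lambda$.
\item\label{d3} If $\sigma$ is a $\lambda$-positive sum, then $|\lambda(\chi+\sigma)|<|\lambda|$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $x=\chi+\bar\rho$ and $z=p(x)=x+\lambda$. We use two basic properties of the projection onto a closed convex set: $p$ does not increase distances, and $z$ minimizes $\la\lambda,-\ra$ on $\bar\Sigma$.

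\eqref{d1} The point $z$ is the orthogonal projection of $x$ onto the affine span of a face of $\bar\Sigma$, so it is rational. For a positive root $\alpha$, the reflection $s_\alpha$ commutes with $p$. Hence $|z-s_\alpha z|\le|x-s_\alpha x|$, that is, $|\la z,\alpha\ra|\le\la x,\alpha\ra$. So $\la\lambda,\alpha\ra\le0$.

\eqref{d2} With $z'=p(\mu+\bar\rho)$ we have
\[
\la\lambda,\mu-\chi\ra=\la\lambda,z'-z\ra+\la\lambda,\lambda-\lambda(\mu)\ra .
\]
The first term is $\ge0$. The second is $\ge\frac12|\lambda-\lambda(\mu)|^2$, because $|\lambda(\mu)|\le|\lambda|$. So the sum is positive unless $\lambda(\mu)=\lambda$. In that case $z'$ also minimizes $\la\lambda,-\ra$ on $\bar\Sigma$, and both terms vanish.

\eqref{d3} Write $z=\sum_ia_i\beta_i$ with $a_i\in[-1,0]$. Minimality forces $a_i=-1$ whenever $\la\lambda,\beta_i\ra>0$. Hence $z+\sigma\in\bar\Sigma$, and this point is at distance $|\lambda|$ from $x+\sigma$. If it were the nearest point we would have $\lambda(\chi+\sigma)=\lambda$, and \eqref{d2} would give $\la\lambda,\sigma\ra=0$, which is false.
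\end{proof}

\section{Proof of the semi-orthogonal decomposition}
\subsection{The generators}
Fix $n$, and let $L\subset P$ be the groups attached to $\lambda=\lambda_n$. Put $V_n=\bigoplus_{\chi\in F_n}V(\chi)$ and
\[
\Delta_n=\RInd_P^G(U_n\otimes\Oscr_{X^{\lambda,+}})=\bigoplus_{\chi\in F_n}\RInd_B^G(\chi\otimes\Oscr_{X^{\lambda,+}})\in\D(X/G).
\]
The two expressions agree by transitivity of induction and the projection formula. The surjection $\Oscr_X\to\Oscr_{X^{\lambda,+}}$ induces a map
\[
\varepsilon_n:V_n\otimes\Oscr_X\to\Delta_n .
\]
By \eqref{eq:zero}, sections of $\Lambda_n$ act on $U_n\otimes\Oscr_{X^{\lambda,+}}$ by $P$-equivariant endomorphisms. So they act on $\Delta_n$.

Call an open subset of $Y$ \emph{small} if it is affine and contained in some $Y_a$. The small opens form a basis of the noetherian space $Y$. We will deduce Theorem \ref{main} formally from the next proposition.

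\begin{proposition}\label{prop:local}
After replacing $Y$ by any small open, and $X$ by its preimage, the following holds for all $n$.
\begin{enumerate}
\item\label{l1} $\cone(\varepsilon_n)\in\thick(V_m\otimes\Oscr_X\mid m<n)$.
\item\label{l2} $\RHom(V_m\otimes\Oscr_X,\Delta_n)=0$ for $m<n$, and $a\mapsto a\varepsilon_n$ is an isomorphism $\Lambda_n(Y)\to\RHom(V_n\otimes\Oscr_X,\Delta_n)$.
\item\label{l3} $\RHom(\Delta_m,\Delta_n)=0$ for $m<n$, and $\RHom(\Delta_n,\Delta_n)=\Lambda_n(Y)$. Moreover $\D(X/G)=\thick(\Delta_0,\Delta_1,\dots)$.
\item\label{l4} $\Delta_n$ is a coherent sheaf, and $\Lambda_n(Y)$ is a finite $k[Y]$-module.
\end{enumerate}
\end{proposition}
\begin{proof}
\eqref{l1} The claim is preserved by restriction, so we may take $Y=Y_a$. The cone is $\bigoplus_{\chi\in F_n}\RInd_B^G(\chi\otimes I)[1]$, where $I$ is the ideal of $X^{\lambda,+}$. By Proposition \ref{prop:koszul} it lies in the thick subcategory generated by the objects $\RInd_B^G(\chi+\sigma)\otimes\Oscr_X$, with $\chi\in F_n$ and $\sigma$ a $\lambda$-positive sum. By \eqref{eq:bott} such an object is zero or a shift of $V(\nu)\otimes\Oscr_X$, where $\nu+\bar\rho\in\Wscr(\chi+\sigma+\bar\rho)$. As $\bar\Sigma$ is $\Wscr$-stable, Lemma \ref{lem:distance}\eqref{d3} gives
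\[
|\lambda(\nu)|=|\lambda(\chi+\sigma)|<|\lambda_n| .
\]
So $\nu\in\Gamma F_m$ for some $m<n$, and $V(\nu)$ is a summand of $V_m$.

\eqref{l2} Let $m\le n$. By adjunction,
\[
\Ext^\bullet_{X/G}(V_m\otimes\Oscr_X,\Delta_n)=H^\bullet(P,M),\qquad M=V_m^*\otimes U_n\otimes k[X^{\lambda,+}].
\]
By Lemma \ref{lem:distance}\eqref{d2} the function $\la\lambda,-\ra$ takes a single value $c$ on $F_n$, so $U_n$ has $\lambda$-weight $c$. By \eqref{eq:components}, $V_m$ is the sum of the $V_e(\gamma\chi)$ with $\chi\in F_m$ and $\gamma\in\Gamma$. Here $\lambda(\gamma\chi)=\gamma\lambda_m$ has length $\le|\lambda|$. Thus Lemma \ref{lem:distance}\eqref{d2} gives $\la\lambda,\gamma\chi\ra\ge c$, with equality precisely when $m=n$ and $\gamma\lambda=\lambda$.

It now follows from Lemma \ref{lem:lowest} that $V_m$ has $\lambda$-weights $\ge c$, that $(V_m)_c=0$ for $m<n$, and that the restriction map $V_n\to U_n$ identifies $(V_n)_c$ with $U_n$. So $M$ has $\lambda$-weights $\le0$, and by \eqref{eq:zero}
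\[
M_0=0\quad(m<n),\qquad M_0=\End(U_n)\otimes k[X^\lambda]\quad(m=n).
\]
Lemma \ref{lem:cohomology} finishes the proof, since $\varepsilon_n$ is adjoint to the restriction map, so that $a\varepsilon_n$ corresponds to $a\in(M_0)^L$.

\eqref{l3} By \eqref{l1} and induction,
\begin{equation}\label{eq:same}
\thick(\Delta_0,\dots,\Delta_n)=\thick(V_0\otimes\Oscr_X,\dots,V_n\otimes\Oscr_X).
\end{equation}
Together with \eqref{l2} this gives the vanishing. Together with \eqref{eq:generate} it gives generation, as every irreducible representation occurs in some $V_n$. Finally $\RHom(\cone(\varepsilon_n),\Delta_n)=0$ by \eqref{l1} and \eqref{l2}, so composition with $\varepsilon_n$ identifies $\RHom(\Delta_n,\Delta_n)$ with $\Lambda_n(Y)\varepsilon_n$.

\eqref{l4} By construction $\Delta_n$ has no cohomology in negative degrees. Let $Q=\tau_{>0}\Delta_n$. The modules $V_m\otimes\Oscr_X$ are projective, so $\Hom(V_n\otimes\Oscr_X,Q)=0$, and \eqref{l2} implies $\RHom(V_m\otimes\Oscr_X,Q)=0$ for $m<n$. By \eqref{l1} we get $\Hom(\Delta_n,Q)=0$. Thus the truncation map vanishes and $Q=0$. Now $\Lambda_n(Y)\cong\Hom(V_n\otimes\Oscr_X,\Delta_n)$ is finite over $k[Y]$ by \S\ref{sec:modules}.
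\end{proof}

\subsection{Gluing and global dimension}
\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{prop:local}\eqref{l4}, $\Lambda_n$ is a coherent $\Oscr_Y$-algebra acting on the coherent sheaf $\Delta_n$. Let $\pi_s:X/G\to Y$ be induced by $\pi$. Like any sheaf of bimodules (see \cite[Ch.~18]{KS}), $\Delta_n$ defines a pair of adjoint functors
\[
\Phi_n(M)=\pi_s^{-1}M\otimes^L_{\pi_s^{-1}\Lambda_n}\Delta_n,\qquad
\Psi_n(E)=R\pi_{s*}\uRHom_{X/G}(\Delta_n,E)
\]
between the derived categories of all right $\Lambda_n$-modules and of all $\Oscr_{X/G}$-modules. They are defined over every open $Y'\subset Y$ and commute with restriction. Let $\Perf(\Lambda_n|Y')$ consist of the complexes which lie locally in $\thick(\Lambda_n)$, and let $\widetilde\D_{-n}(Y')\subset\widetilde\D_{X/G}(Y')$ be its essential image under $\Phi_n$.

\medskip\noindent\emph{Step 1: full faithfulness and semi-orthogonality.}
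Proposition \ref{prop:local}\eqref{l3} says that
\begin{equation}\label{eq:Psi}
\Psi_n\Delta_n=\Lambda_n,\qquad\Psi_m\Delta_n=0\quad(m<n).
\end{equation}
So for perfect $M$ the unit $M\to\Psi_n\Phi_nM$ is invertible, and $\Psi_m\Phi_nM=0$ for $m<n$: both claims are local, and thus reduce to $M=\Lambda_n$. By adjunction, $\Phi_n$ is an equivalence $\Perf(\Lambda_n|Y')\to\widetilde\D_{-n}(Y')$, and $\Hom(\widetilde\D_{-m}(Y'),\widetilde\D_{-n}(Y'))=0$ for $m<n$.

\medskip\noindent\emph{Step 2: generation.}
Let $E\in\widetilde\D_{X/G}(Y')$ and fix a finite cover of $Y'$ by small opens. For an integer $t$, let $\Tscr_n\subset\widetilde\D_{X/G}(Y')$ consist of the objects which lie in $\thick(\Delta_n,\dots,\Delta_t)$ over each member of the cover. By Proposition \ref{prop:local}\eqref{l3} we may take $t$ so large that $E\in\Tscr_0$. Define
\[
E_0=E,\qquad E_{n+1}=\cone(\Phi_n\Psi_nE_n\to E_n).
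\]
We claim that if $E_n\in\Tscr_n$ with $n\le t$, then $\Psi_nE_n$ is perfect and $E_{n+1}\in\Tscr_{n+1}$. To see this, work over a member of the cover. By \eqref{eq:Psi}, $\Psi_n$ restricts to a right adjoint of the fully faithful functor
\[
\Phi_n:\thick(\Lambda_n)\to\thick(\Delta_n,\dots,\Delta_t).
\]
The cone of the counit is then an exact functor, namely the projection onto the right orthogonal of the image. It kills $\Delta_n$ and fixes $\Delta_{n+1},\dots,\Delta_t$, which proves the claim. Hence $E_{t+1}\in\Tscr_{t+1}=0$, and $E$ is an iterated extension of the objects $\Phi_n\Psi_nE_n\in\widetilde\D_{-n}(Y')$.

\medskip\noindent\emph{Step 3: global dimension.}
Let $Y'$ be small, put $\Lambda=\Lambda_n(Y')$, and let $M$ be a finitely generated right $\Lambda$-module. Over $Y'$ form the \emph{underived} tensor product $E=M\otimes_\Lambda\Delta_n$, a coherent equivariant sheaf. Taking $G$-invariants commutes with $M\otimes_\Lambda-$, so Proposition \ref{prop:local}\eqref{l2} gives
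\[
\RHom(V_m\otimes\Oscr_X,E)=M\otimes_\Lambda\Hom(V_m\otimes\Oscr_X,\Delta_n)=
\begin{cases}0&\text{if $m<n$,}\\ M&\text{if $m=n$.}\end{cases}
\]
By Proposition \ref{prop:local}\eqref{l1}, the natural $\Lambda$-linear map $M\to\RHom(\Delta_n,E)$ is therefore an isomorphism. The same computation applies over smaller affine opens, so \eqref{eq:same} gives $\Psi_mE=0$ for $m<n$.

Now run Step 2 for the cover $\{Y'\}$, with $t\ge n$. The first $n$ stages do not change $E$, so $E\in\thick(\Delta_n,\dots,\Delta_t)$. Proposition \ref{prop:local}\eqref{l3} then shows that $M=\RHom(\Delta_n,E)$ lies in $\thick(\Lambda)$. Thus every finitely generated $\Lambda$-module has finite projective dimension, and $\Lambda$ has finite global dimension by Lemma \ref{lem:uniform} below.

An arbitrary affine open of $Y$ is a finite union of principal opens which are small, and $\Ext$ of finitely generated modules commutes with localization. So $\Lambda_n$ has finite global dimension over every affine open. In particular $\Perf(\Lambda_n|Y')=\D(\Lambda_n|Y')$ for every open $Y'$, and $\Phi_n$ gives $\widetilde\D_{\Lambda_n}\cong\widetilde\D_{-n}$.
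\end{proof}

It remains to justify the passage from finite projective dimensions to a uniform bound. This is a standard argument, which we include for completeness.

\begin{lemma}\label{lem:uniform}
Let $C$ be a finitely generated commutative $k$-algebra, and let $\Lambda$ be a $C$-algebra which is finite as a $C$-module. If every simple right $\Lambda$-module has finite projective dimension, then $\Lambda$ has finite global dimension.
\end{lemma}
\begin{proof}
The algebra $\Lambda^e=\Lambda^{\mathrm{op}}\otimes_k\Lambda$ is finite over the noetherian ring $C\otimes_kC$. Resolve $\Lambda$ by finitely generated free $\Lambda^e$-modules, with syzygies $\Omega_0=\Lambda,\Omega_1,\dots$. The locus $Z_j\subset\Spec(C\otimes_kC)$ where $\Omega_j$ is not projective over $\Lambda^e$ is the support of $\Ext^1_{\Lambda^e}(\Omega_j,\Omega_{j+1})$. These loci form a descending chain of closed sets.

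Let $\mathfrak m$ be a closed point. Only finitely many simple $\Lambda^e$-modules are killed by $\mathfrak m$. As $k$ is algebraically closed, each has the form $\Hom_k(S,S')$ for finite dimensional simple $\Lambda$-modules $S$, $S'$. For large $j$ all the groups
\[
\Ext^1_{\Lambda^e}(\Omega_j,\Hom_k(S,S'))=\Ext^{j+1}_\Lambda(S,S')
\]
vanish. Then the $\mathfrak m$-adic completion of $\Omega_j$ equals its projective cover, so $\mathfrak m\notin Z_j$.

The chain is stationary, hence $Z_j=\emptyset$ for some $j$. So $\Lambda$ has a projective bimodule resolution of length $j$. Tensoring any right module with it gives a projective resolution of that module of length $\le j$.
\end{proof}

\end{document}
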